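# The Jung–Tix Problem for Quantum Programming

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether a Cartesian closed category of continuous domains can support quantum effects. For classical probability this is the Jung–Tix problem, which was solved positively in 2026. We settle it for valuations with values in an arbitrary finite-dimensional cone. If the cone is polyhedral, the resulting powerdomain preserves FS-domains. If it is not, then no Cartesian closed full subcategory of continuous domains is closed under it. The answer for quantum theory is therefore negative, and it stays negative for every enriched monad that has the standard meaning on finite data. Among gate sets containing the Clifford gates, the answer is positive exactly for the stabiliser fragment. We also prove that the quantum powerdomain preserves continuity, and that it produces FS-domains precisely from forests. It follows that every type of the language VQPL denotes a continuous domain, and that this property is lost once quantum computations may return reusable functions.

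**Keywords:** Quantum Programming, Probabilistic Programming, Domain Theory

## 1 Introduction

Hybrid quantum programs manipulate two kinds of data. Quantum data are transformed by completely positive maps. Classical data include recursively defined functions and are usually interpreted in dcpo's. The best behaved dcpo's are the continuous ones, or *domains*, on which valuations have simple approximations and satisfy Fubini's theorem. One would therefore like a model in which every type denotes a domain.

Even for classical probability this was a long-standing problem. Jung and Tix [13] asked for a Cartesian closed category of domains closed under the probabilistic powerdomain. Chen, Kou and Lyu [6] constructed one in 2026. Xi, Shen and Zhao [20] then proved that the pointed FS-domains form one.

On the quantum side, Jia, Kornell, Lindenhovius, Mislove and Zamdzhiev [9] proved that the category $\mathbf Q$ of hereditarily atomic von Neumann algebras is enriched over domains. This theorem underlies their semantics of VQPL, whose quantum subsystem is first-order. They left open how such an enrichment could be reconciled with higher-order quantum programming. The purpose of this paper is to determine how far continuous domains can go in that direction.

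### 1.1 Our Contributions

We attach a powerdomain $\mathcal V_K$ to every finite-dimensional cone $C$ with a normalisation $K$ (§2). The cone $[0,\infty)$ gives the probabilistic powerdomain, and cones of completely positive maps give quantum instruments. Our main result is a dichotomy.

**Main Theorem.** *The following are equivalent.*

1. *$C$ is polyhedral.*
2. *$\mathcal V_K$ sends FS-domains to FS-domains.*
3. *Some Cartesian closed full subcategory of domains is closed under $\mathcal V_K$.*

The positive half (§3) extends the solution of the Jung–Tix problem to cones that are not simplicial. The negative half (§4) does not depend on our choice of powerdomain: it applies to every enriched monad that agrees with quantum instruments on finite sets.

We then analyse the quantum powerdomain itself (§5). It preserves continuity, which generalises both Jones's theorem [11] and the enrichment theorem of [9]. It yields an FS-domain exactly when its argument is a forest.

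Finally, we apply these results to programming languages (§6). The boundary for continuous semantics turns out to be the boundary of the Gottesman–Knill theorem. The model of VQPL consists entirely of domains, while its natural higher-order extension has no such model. We discuss related work in §7.

## 2 Quantum Effects and Cone-valued Valuations

In this section we define the powerdomains and their monad structure.

### 2.1 Domain-theoretic Preliminaries

We follow [2, 8]. For $a$ in a domain, $U_a=\{x \mid a\ll x\}$ is Scott open. A poset is a *forest* if every principal ideal is a chain. We call a full subcategory of $\mathbf{DCPO}$ *Cartesian closed* if it contains $1$ and is closed under finite products and Scott function spaces $[X\to Y]$.

A Scott-continuous $h:X\to X$ is *finitely separated* if there is a finite set $M$ such that every $x$ satisfies $h(x)\le m\le x$ for some $m\in M$. An *FS-domain* is a dcpo, not necessarily pointed, whose identity is a directed supremum of finitely separated maps [12]. FS-domains are domains. They are closed under finite products, function spaces, retracts and Scott-closed subsets. Pointed FS-domains are also closed under arbitrary products and bilimits.

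We use the following variant of a standard criterion.

**Lemma 2.1.1.** *Let $X$ be a dcpo.*

1. *If $h$ is finitely separated, then ${\uparrow}h(x)$ is a Scott neighbourhood of $x$. In particular, $h(x)\ll x$.*
2. *Suppose that for any finitely many points $x_i$ with Scott-open neighbourhoods $O_i$, some finitely separated $h$ satisfies $h(x_i)\in O_i$ for all $i$. Then $X$ is an FS-domain.*

*Proof.* (1) Let $M'$ consist of the $m\in M$ that are not above $h(x)$. The open set $\{y\mid h(y)\notin{\downarrow}M'\}$ contains $x$. If $y$ lies in it and $h(y)\le m\le y$, then $m\notin M'$, so $h(x)\le y$.

(2) By (1) and the hypothesis, $\{y\mid x\in\operatorname{int}{\uparrow}y\}$ is directed with supremum $x$. So $X$ is a domain. Given finitely many pairs $b\ll c$, interpolate $b\ll y\ll c$ and choose $h$ with $b\le h(y)$ and $y\le h(c)$ for each pair. Then $b\le h^2(c)$.

Thus the finitely separated maps $h^2$ have pointwise supremum the identity. To see that they are directed, take $h_1,h_2$ with separating sets $M_1,M_2$, and use the pairs $h_i(m)\ll m$ for $m\in M_i$. If $h_i(x)\le m\le x$, then $h_i^2(x)\le h_i(m)\le h^2(m)\le h^2(x)$. ∎

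### 2.2 The Powerdomain $\mathcal V_K$

A *cone* is a closed convex cone $C$ that spans a finite-dimensional real vector space $E$ and satisfies $C\cap -C=\{0\}$. We write $c\le c'$ when $c'-c\in C$, and $C^*$ for the dual cone. The cone is *polyhedral* if it has finitely many extreme rays. A *normalisation* is a compact convex lower subset $K$ of $C$ that is a neighbourhood of $0$ in $C$.

Bounded increasing nets in $E$ converge to their suprema. They do so in a strong sense.

**Lemma 2.2.1.** *Let $c\in C$ and $\delta>0$. If $0\le c'\le c$ and $c'$ is close enough to $c$, then $c'\ge(1-\delta)c$. In particular, $K$ is a domain.*

*Proof.* The vectors $d$ with $-tc\le d\le tc$ for some $t\geq 0$ form a subspace containing $c-c'$. On it, the least such $t$ is a norm, and all norms are equivalent. It follows that $(1-\delta)c\ll c$ in $K$ for $0<\delta<1$. ∎

**Definition 2.2.2.** Let $D$ be a domain.

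- A *$C$-valued valuation* is a map $\nu$ from the Scott-open sets of $D$ to $C$ such that $u\circ\nu$ is a continuous valuation for each $u\in C^*$.
- A *test* is a bounded Scott-continuous map $\varphi:D\to C^*$.
- We put $\nu\sqsubseteq\nu'$ if $\int\varphi\,d\nu\le\int\varphi\,d\nu'$ for every test $\varphi$.
- $\mathcal V_KD$ is the set of $C$-valued valuations with $\nu(D)\in K$, ordered by $\sqsubseteq$.

The integrals are ordinary ones. A bounded continuous valuation on a domain extends uniquely to a Borel measure [3], so $\nu$ extends to a $C$-valued Borel measure. Bounded $C^*$-valued Borel functions have non-negative integrals against it. We also use $\sqsubseteq$, as a preorder, on arbitrary $C$-valued Borel measures.

Choose bases $(c_i)$ of $E$ in $C$ and $(u_j)$ of $E^*$ in $C^*$. There are real constants $\kappa_{ij}$ such that
$$\int\varphi\,d\nu=\sum_{i,j}\kappa_{ij}\int\varphi(x)(c_i)\,d(u_j\circ\nu)(x).\tag{2.1}$$

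The tests $u\chi_U$ show that $\nu\sqsubseteq\nu'$ implies $\nu(U)\le\nu'(U)$ for all open $U$. A directed family in $\mathcal V_KD$ therefore converges on every open set. By (2.1) its integrals converge to those of the limit, so the limit is its supremum. Hence $\mathcal V_KD$ is a pointed dcpo. Formula (2.1) also shows that the integral preserves directed suprema of tests.

Consequently, the push-forward $g_*$ along a Scott-continuous map $g$ is Scott-continuous, and it depends Scott-continuously on $g$. Moreover, $\mathcal V_KD$ is a retract of $\mathcal V_K(D_\bot)$, via inclusion and restriction.

**Example 2.2.3.** We have $\mathcal V_K1=K$. For $C=[0,\infty)$ and $K=[0,1]$, the dcpo $\mathcal V_KD$ is the usual subprobabilistic powerdomain $\mathcal VD$.

### 2.3 Monad Structure

**Definition 2.3.1.** A *theory* consists of cones $C(n,m)$ of completely positive maps from $n$ qubits to $m$ qubits, containing the identities and closed under composition. We let $K(n,m)$ be the set of trace non-increasing members of $C(n,m)$, and we put $\mathcal T(n,m;D)=\mathcal V_{K(n,m)}D$.

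For a finite discrete $D$, the elements of $\mathcal T(n,m;D)$ are the *instruments*: families $(c_x)_{x\in D}$ in $C(n,m)$ whose sum is trace non-increasing. They are ordered componentwise. In general, for a Scott-continuous $f:D\to\mathcal T(m,l;D')$, we define
$$\eta(x)=\mathrm{id}\cdot\delta_x,\qquad (f^\dagger\nu)(U)=\int f(x)(U)\circ d\nu(x).$$

**Proposition 2.3.2.** *The map $f^\dagger:\mathcal T(n,m;D)\to\mathcal T(n,l;D')$ is Scott-continuous and depends Scott-continuously on $f$. The monad laws $\eta^\dagger=\mathrm{id}$, $f^\dagger\eta=f$ and $(g^\dagger f)^\dagger=g^\dagger f^\dagger$ hold.*

*Proof.* Expanding in bases as in (2.1) writes $f^\dagger\nu$ as a fixed linear combination of Kleisli extensions of scalar valuations. The monad laws follow by linearity from the scalar case [11]. So does the identity
$$\int\varphi\,d(f^\dagger\nu)=\int\psi\,d\nu,\qquad\text{where }\ \psi(x)(c)=\int\varphi\,d(f(x)\circ c).$$
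Precomposition with $c$ is a positive linear map, so $\psi$ is a test and is Scott-continuous in $f$ and $\varphi$. Taking $\varphi=u\chi_U$ shows that $f^\dagger\nu$ is a $C(n,l)$-valued valuation. Arbitrary $\varphi$ give both continuity claims. The total mass is trace non-increasing because $\nu(D)$ and all the $f(x)(D')$ are. ∎

Thus $\mathcal T$ is an enriched parameterised monad, in the sense of [4], on any class of domains that it preserves.

## 3 Polyhedral Cones and FS-domains

In this section we state the positive half of the Main Theorem.

### 3.1 Preservation of Finite Separation

**Theorem 3.1.1.** *If $C$ is polyhedral and $D$ is an FS-domain, then $\mathcal V_KD$ is an FS-domain.*

*Proof.* See Appendix A. ∎

The idea is as follows. To separate a valuation from its approximation by a finite set, we must delete all components whose mass is below some threshold $s$. Deletion is not monotone, since moving mass upwards can move it into a deleted region. We repair monotonicity by adding mass of order $s$ to every surviving component.

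The repaired map is no longer below the identity. However, a component of mass $\lambda$ survives only when $s<\lambda$, and the dyadic thresholds below $\lambda$ sum to at most $2\lambda$. Averaging over $n$ dyadic thresholds therefore reduces the relative excess to $O(1/n)$, and a rescaling removes it.

Since FS-domains form a Cartesian closed category, this proves (1)⇒(2)⇒(3) of the Main Theorem.

## 4 Non-polyhedral Cones and Function Spaces

In this section we prove the negative half. Let $C$ be a non-polyhedral cone with normalisation $K$. Fix an interior point $e$ of $C$ with $2e\in K$. Fix also an infinite set $W$ of vectors $w\le e$ that lie on distinct extreme rays and have a common positive norm.

### 4.1 The Obstruction

The second half of the next proof adapts Jung's argument on function spaces [2, Lemma 4.3.1].

**Lemma 4.1.1.** *Let $X$ be a dcpo with Scott-continuous maps $\alpha,\beta,\tau,\omega:X\to K$ such that $\alpha+\beta=\tau+\omega$. Suppose that $x,y\in X$ have upper bounds $z_w$, for $w\in W$, and that*
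$$\alpha(x)=\beta(y)=e,\qquad \alpha(y)=\beta(x)=0,\qquad \tau(z_w)=w,\qquad\omega(z_w)=2e-w.$$
*Then $[X\to K]$ is not a domain.*

*Proof.* Choose $\varepsilon\in(0,1)$ so small that no $w\in W$ satisfies $w\le2\varepsilon e$. Let $O_\alpha$ be the Scott-open set of all $z$ with $\alpha(z)-(1-\varepsilon)e\in\operatorname{int}C$. Define $O_\beta$ likewise, and put $O=O_\alpha\cap O_\beta$. Then $x\in O_\alpha\setminus O_\beta$, $y\in O_\beta\setminus O_\alpha$ and $z_w\in O$.

Put $N_w=O\cap{\downarrow}z_w$. For $z\in N_w$ we have
$$w\ \ge\ \tau(z)=\alpha(z)+\beta(z)-\omega(z)\ \ge\ w-2\varepsilon e .$$
So $\tau(z)$ is a non-zero multiple of $w$, and the sets $N_w$ are pairwise disjoint. A directed subset of their union therefore lies in a single $N_w$, and so does its supremum. Hence $O\setminus\bigcup_{w\notin F}N_w$ is Scott open for every $F\subseteq W$.

Next, $E$ does not have the Riesz interpolation property. Otherwise it would have the equivalent decomposition property. Since $W$ is linearly dependent, two positive combinations of disjoint subsets of $W$ are equal. Decomposing one of their terms would write a non-zero vector as a sum of vectors that each lie on two distinct extreme rays, which is impossible.

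After translating and rescaling, we thus obtain $0\le u,v\le p,q$ with $p+q\in K$, such that no $k$ satisfies $u,v\le k\le p,q$.

Define $f:X\to K$ to be $u$ on $O_\alpha\setminus O_\beta$, to be $v$ on $O_\beta\setminus O_\alpha$, to be $p+q$ on $O$, and to be $0$ elsewhere. For finite $F\subseteq W$ and $k\in\{p,q\}$, let $f_{F,k}$ be $k$ on $\bigcup_{w\notin F}N_w$ and agree with $f$ elsewhere. These maps are Scott-continuous. For each $k$ they form a directed family with supremum $f$.

Let $g\ll f$. Then $g\le f_{F,p}$ and $g\le f_{F,q}$ for some $F$. For any $w\notin F$, the element $k_g=g(z_w)$ satisfies
$$g(x),\,g(y)\ \le\ k_g\ \le\ p,\,q.$$
If $f$ were a directed supremum of such maps $g$, then $g(x)\to u$ and $g(y)\to v$. A cluster point $k$ of $(k_g)$ in the compact set $K$ would satisfy $u,v\le k\le p,q$, a contradiction. ∎

### 4.2 Failure of Cartesian Closure

**Theorem 4.2.1.** *If the domain $D$ is not a forest, then $[\mathcal V_KD\to K]$ is not a domain.*

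*Proof.* Take incomparable $a,b$ below some $t$. Put $U=D\setminus{\downarrow}b$ and $V=D\setminus{\downarrow}a$. Let $\alpha,\beta,\tau,\omega$ evaluate a valuation at $U$, $V$, $U\cap V$ and $U\cup V$, respectively. Lemma 4.1.1 applies to
$$x=e\,\delta_a,\qquad y=e\,\delta_b,\qquad z_w=(e-w)\delta_a+(e-w)\delta_b+w\,\delta_t .\qquad ∎$$

The domain $K=\mathcal V_K1$ is not a forest, because small vectors on two distinct extreme rays are incomparable and lie below their sum. A Cartesian closed full subcategory of domains closed under $\mathcal V_K$ would contain $[\mathcal V_KK\to K]$, which is impossible. This proves (3)⇒(1) and completes the proof of the Main Theorem.

### 4.3 Arbitrary Monads

One might hope that another order, or another completion of the simple valuations, would behave better. We show that none does.

**Definition 4.3.1.** A *Scott model* of a theory consists of the following data.

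- A Cartesian closed full subcategory $\mathbf D$ of $\mathbf{DCPO}$ containing the non-empty finite discrete posets.
- Objects $T(n,m;D)$ of $\mathbf D$, for $D$ in $\mathbf D$.
- Scott-continuous units $\eta$ and extensions $f^\dagger$, typed as in §2.3, such that the monad laws hold and $f\mapsto f^\dagger$ is monotone.

We require that on finite discrete posets these data coincide with the instruments of §2.3, including their order.

**Theorem 4.3.2.** *Suppose that the cone of states $C(0,n)$ is not polyhedral, and let $K=K(0,n)$. In every Scott model, the object $[T(0,n;K)\to K]$ is not a domain.*

*Proof.* Note that $K=T(0,n;1)$ belongs to $\mathbf D$. Put $X=T(0,n;K)$. For a Scott-continuous $\varphi:K\to[0,1]$, let $o_\varphi:X\to K$ be the extension of $k\mapsto\varphi(k)\,\mathrm{id}\in T(n,n;1)$.

Given $\varphi$ and $\varphi'$, consider
$$h:K\to T(n,n;2),\qquad h(k)=\big(\tfrac12\varphi(k)\,\mathrm{id},\ \tfrac12\varphi'(k)\,\mathrm{id}\big).$$
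For $z\in X$, the element $h^\dagger z$ is an instrument $(c,c')$. Continue with the three maps $2\to T(n,n;1)$ given by $(\mathrm{id},0)$, $(0,\mathrm{id})$ and $(\mathrm{id},\mathrm{id})$. Associativity gives
$$o_{\varphi/2}(z)=c,\qquad o_{\varphi'/2}(z)=c',\qquad o_{(\varphi+\varphi')/2}(z)=c+c'.$$
The case $\varphi'=\varphi$ shows that $o_\varphi=2o_{\varphi/2}$. Hence $o_\varphi+o_{\varphi'}$ depends only on $\varphi+\varphi'$.

Take incomparable $a,b\le t$ in $K$, and define $U,V$ as in Theorem 4.2.1. Let $\alpha,\beta,\tau,\omega$ be the maps $o_\varphi$ for the characteristic functions of $U$, $V$, $U\cap V$, $U\cup V$. Then $\alpha+\beta=\tau+\omega$.

Let $\iota_w=(e-w,\,e-w,\,w,\,w)\in T(0,n;4)$. For a map $p:4\to K$, put $\iota_w[p]=(\eta p)^\dagger\iota_w$. This element is monotone in $p$. Define
$$z_w=\iota_w[a,b,t,0],\qquad x=\iota_w[a,0,a,0],\qquad y=\iota_w[0,b,b,0].$$
Then $x,y\le z_w$. The last two maps $p$ factor through $2$, and in each case merging the outcomes of $\iota_w$ gives the instrument $(e,e)$. So $x$ and $y$ do not depend on $w$. Finally, the monad laws give $o_\varphi(\iota_w[p])=\sum_j\varphi(p_j)(\iota_w)_j$, which yields the values required by Lemma 4.1.1. ∎

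## 5 The Quantum Powerdomain and Hereditarily Atomic Algebras

In this section we locate the failure more precisely for full quantum theory.

Let $A=\bigoplus_i\mathrm M_{n_i}$ and $B=\bigoplus_j\mathrm M_{m_j}$ be hereditarily atomic von Neumann algebras. In the Schrödinger picture, a morphism in $\mathbf Q(A,B)$ is a family of completely positive maps $c_{ij}:\mathrm M_{n_i}\to\mathrm M_{m_j}$ with $\sum_j\operatorname{tr}\circ\,c_{ij}\le\operatorname{tr}$ for each $i$. The order is componentwise.

Let $K_{ij}$ be the set of trace non-increasing completely positive maps $\mathrm M_{n_i}\to\mathrm M_{m_j}$. By Choi's isomorphism, it is a normalisation of the cone of positive semidefinite matrices of size $n_im_j$.

### 5.1 Continuity

**Definition 5.1.1.** The *quantum powerdomain* $\mathbf Q(A,B;D)$ is the Scott-closed subset of $\prod_{i,j}\mathcal V_{K_{ij}}D$ consisting of the families whose total masses form a morphism of $\mathbf Q(A,B)$.

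Thus $\mathbf Q(A,B;1)=\mathbf Q(A,B)$ and $\mathbf Q(\mathbb C,\mathbb C;D)=\mathcal VD$.

**Theorem 5.1.2.** *If $D$ is a domain, then so is $\mathbf Q(A,B;D)$.*

*Proof.* Products of pointed domains and Scott-closed subsets of domains are domains. So it suffices to treat a single positive semidefinite cone. See Appendix B. ∎

### 5.2 Forests

**Theorem 5.2.1.** *Let $D$ be a domain. If $D$ is a forest, then $\mathbf Q(A,B;D)$ is an FS-domain. The converse holds if $A$ and $B$ are non-zero and not both commutative. In particular, $\mathbf Q$ is enriched over FS-domains.*

*Proof.* The first claim again reduces to one positive semidefinite cone; see Appendix C. For the converse, choose $i,j$ with $n_im_j\ge2$ and put $K=K_{ij}$. Its cone is not polyhedral, and $\mathcal V_KD$ is a retract of $\mathbf Q(A,B;D)$. By the first claim, $K$ is an FS-domain. If $\mathbf Q(A,B;D)$ is one too, then $[\mathcal V_KD\to K]$ is a domain, so $D$ is a forest by Theorem 4.2.1. ∎

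## 6 Consequences for Denotational Semantics

### 6.1 Gate Sets

Let $G$ be a set of unitaries containing the Clifford gates. Consider the linear maps $k$ built from $G$, $|0\rangle$ and $\langle0|$ by composition and tensor product. The *theory of $G$* consists of the closed cones generated by the maps $\rho\mapsto k\rho k^*$.

**Theorem 6.1.1.** *The theory of $G$ has a Scott model consisting of domains if and only if every gate in $G$ is a Clifford gate, up to phase.*

*Proof.* Suppose that all gates are Clifford. Under Choi's isomorphism, each $k$ is a scalar multiple of a stabiliser state, and there are finitely many of these on a given number of qubits [1]. So all the cones are polyhedral. By Theorem 3.1.1 and Proposition 2.3.2, FS-domains with $\mathcal T$ form a Scott model.

Now let $G$ contain a non-Clifford gate on $n$ qubits. Modulo phases, the Clifford group is a maximal finite subgroup of the unitary group [14, §6]. So the $n$-qubit gates generate a group that is infinite modulo phases. The stabiliser states span the Hermitian matrices, so their orbit under this group is infinite. Each pure state in the orbit spans an extreme ray of $C(0,n)$, and Theorem 4.3.2 applies. ∎

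### 6.2 The Types of VQPL

**Theorem 6.2.1.** *In the model of [9], $[\![P]\!]_\bot$ is an FS-domain for every closed classical type $P$. In particular, every type denotes a domain, and the monad $\mathcal M$ of [9] equals $\mathcal V$ at every type.*

*Proof.* Let $\mathcal P$ be the class of dcpo's $D$ such that $D_\bot$ is an FS-domain. It contains $\varnothing$, all pointed FS-domains and, by Theorem 5.2.1, every $\mathbf Q(A,B)$. It is closed under sums, by combining approximating maps. It is closed under products, since $(D\times D')_\bot$ is a retract of $D_\bot\times D'_\bot$.

Let $D,D'\in\mathcal P$. Since $D'$ is a domain, $\mathcal MD'=\mathcal VD'$ [10]. This dcpo is a retract of $\mathcal V(D'_\bot)$, so it is a pointed FS-domain by Theorem 3.1.1. Hence so is $[D\to\mathcal MD']$, which is a retract of $[D_\bot\to\mathcal VD']$.

Recursive types are interpreted as colimits of chains of embeddings starting from $\varnothing$. After lifting, these are bilimits of pointed dcpo's. By induction, the functor interpreting each open type preserves $\mathcal P$. ∎

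### 6.3 Higher-order Extensions

Now allow a quantum computation to return a reusable function together with a qubit. With all arrows denoting reusable call-by-value functions, consider the type
$$\big(1\to\mathbf{qbit}\otimes(1\to\mathbf{qbit})\big)\to\mathbf{qbit}.$$
In a Scott model of quantum theory it denotes $[T(0,1;K)\to K]$, where $K$ is the set of subnormalised qubit states. By Theorem 4.3.2, this is never a domain. So the domain enrichment of [9] cannot survive this extension, as long as one keeps Scott function spaces and the standard meaning of first-order programs.

## 7 Conclusion and Related Work

The work closest to ours is that of Chen, Kou and Lyu [6] and of Xi, Shen and Zhao [20]. For $C=[0,\infty)$ and pointed $D$, Theorem 3.1.1 is the subprobability case of the main theorem of [20]. Our proof does not use their result. For other cones, a valuation may have no canonical decomposition into scalar ones.

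Selinger [18] observed that the Löwner order is continuous in finite dimensions, and [9] extended this to $\mathbf Q$ using Stinespring representations. Monads of quantum instruments were studied by Fritz [7] and by Booth, Leichtle, Rice and Worrall [5]. Rice, Leichtle, Worrall and Booth [17] introduced the quantum orchestra monad on $\mathbf{DCPO}$. Theorem 4.3.2 applies to any construction of this kind that satisfies Definition 4.3.1, whatever order it uses on infinite data. The higher-order models of [15, 19] do not use full Scott function spaces, so they lie outside its scope.

To conclude, we showed that the Jung–Tix problem for a cone has a positive solution exactly when the cone is polyhedral (§3, §4). Quantum effects preserve continuity (§5), but in Scott models they are compatible with higher types only under restrictions, such as those of the stabiliser fragment or of VQPL (§6).

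Our obstruction uses functions that single out individual pure states, and these functions are discontinuous for the Euclidean topology. We leave open whether a smaller class of functions, still ordered pointwise, gives a continuous model of higher-order quantum programming.

## Appendix A. Finite Separation for Polyhedral Cones

In this appendix we prove Theorem 3.1.1. Let $R$ contain one non-zero vector from each extreme ray of $C$.

### A.1 Auxiliary Data

For each face $F$ of $C$, choose $\ell_F\in C^*$ vanishing on $F$ such that
$$\ell_F(r)\ge\ell_{F'}(r)+1\qquad\text{whenever }F\subsetneq F'\text{ and }r\in R\setminus F.\tag{A.1}$$
This is possible because all faces are exposed: choose the functionals in order of decreasing dimension and rescale.

Choose also a linear map $L_F:E\to E$ that fixes $F$ pointwise and sends $C$ into $F$. For example, add to a projection onto the span of $F$ a large multiple of $\ell_F(-)\,e_F$, where $e_F$ lies in the relative interior of $F$.

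If $F$ is the face generated by $R'\subseteq R$, then $\sum_{r'\in R'}r'$ lies in its relative interior. So there is a constant $N_0\ge1$ such that $L_Fr\le N_0\sum_{r'\in R'}r'$ for all such $R'$ and all $r\in R$.

Let $f$ range over a directed family of finitely separated maps on $D$ with supremum the identity. The maps $g=f\circ f$ also form a directed family with supremum the identity. Fix one of them, and a finite set $M$ separating $f$.

By Lemma 2.1.1(1), each $x\in D$ satisfies $g(x)\le a\ll x$ for some $a\in M$. Let $\pi(x)$ be the first such $a$ in a fixed enumeration. The map $\pi$ is Borel. Put $k=|M|\,|R|$.

### A.2 Linear Maps onto Faces

For $S\subseteq M\times R$, put $e_S=\sum_{(a,r)\in S}r\,\delta_a$. Let $F_S(x)$ be the face generated by
$$\{r\in R\mid (a,r)\in S\text{ for every }a\in M\text{ with }a\ll x\}.$$
This face increases with $S$ and decreases with $x$. Along a directed set with supremum $x$, it is eventually equal to $F_S(x)$. By the choice of $N_0$, for all $r\in R$,
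$$(L_{F_S(x)}r)\,\delta_{g(x)}\ \sqsubseteq\ (L_{F_S(x)}r)\,\delta_{\pi(x)}\ \sqsubseteq\ N_0\,e_S.\tag{A.2}$$

Define a linear map on $C$-valued Borel measures by
$$\Psi_S(\nu)=g_*\big(L_{F_S(x)}\,d\nu(x)\big)+N_0\Big(\int\ell_{F_S(x)}\,d\nu(x)\Big)e_S .$$
It sends valuations to valuations. Indeed, $F_S$ takes finitely many values, each on a Borel set, and restricting to a Borel set preserves continuity along directed unions of open sets.

**Lemma A.2.1.** *$\Psi_S$ is monotone and preserves directed suprema in $\mathcal V_KD$.*

*Proof.* Let $\varphi$ be a test and put $\gamma=N_0\int\varphi\,de_S$. Then $\int\varphi\,d\Psi_S(\nu)=\int\psi\,d\nu$, where
$$\psi(x)(c)=\varphi(g(x))(L_{F_S(x)}c)+\gamma\,\ell_{F_S(x)}(c).$$
It suffices to show that $\psi$ is a test. Let $x\le y$ and $r\in R$. If $F_S(x)=F_S(y)$ or $r\in F_S(y)$, then $\psi(x)(r)\le\psi(y)(r)$ because $\varphi\circ g$ is monotone. Otherwise (A.2) and (A.1) give
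$$\psi(x)(r)\le\gamma+\gamma\,\ell_{F_S(x)}(r)\le\gamma\,\ell_{F_S(y)}(r)\le\psi(y)(r).$$
So $\psi$ is monotone. It is bounded, and it is Scott-continuous because $F_S$ is eventually constant along directed sets. ∎

### A.3 A Single Threshold

For $\nu\in\mathcal V_KD$ and $s>0$, define
$$\lambda_{a,r}(\nu)=\max\{t\mid tr\le\nu(U_a)\},\qquad S(\nu,s)=\{(a,r)\in M\times R\mid\lambda_{a,r}(\nu)>s\}.$$
The set $S(\nu,s)$ increases with $\nu$. By Lemma 2.2.1, it is eventually equal to its value at the supremum along any directed set. Since $U_a\subseteq{\uparrow}a$, we have
$$\lambda_{a,r}(\nu)\,r\,\delta_a\sqsubseteq\nu,\qquad\text{and hence}\qquad e_{S(\nu,s)}\sqsubseteq(k/s)\,\nu.\tag{A.3}$$

Write $\nu=\sum_{r\in R}r\,\nu_r$ with finite positive Borel measures $\nu_r$. To obtain these, take the density of $\nu$ with respect to $u\circ\nu$, where $u\in\operatorname{int}C^*$. Then express the density in a fixed triangulation of $C$ with rays in $R$.

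Let $S=S(\nu,s)$. Split $\nu=\nu'+\nu''$, where $\nu'$ retains from each $r\,\nu_r$ the part on $\{x\mid r\in F_S(x)\}$.

If $r\notin F_S(x)$, then $x\in U_a$ for some $a$ with $(a,r)\notin S$. For such $a$ we have $\nu_r(U_a)\le\lambda_{a,r}(\nu)\le s$. So the scalar measures making up $\nu''$ have total mass at most $ks$. By (A.2),
$$\Psi_S(\nu'')\sqsubseteq Ns\,e_S,\qquad\text{where }N=kN_0\big(1+\max_{F,r}\ell_F(r)\big).$$
Also, $\Psi_{S^*}(\nu')=g_*\nu'$ for every $S^*\supseteq S$. Therefore
$$g_*\nu'\sqsubseteq\Psi_{S^*}(\nu)\quad(S^*\supseteq S),\qquad\qquad\Psi_S(\nu)\sqsubseteq g_*\nu'+Ns\,e_S.\tag{A.4}$$

We now define
$$\Theta_s(\nu)=\Psi_S(\nu)+Ns\,|S|\,e_S,\qquad\text{where }S=S(\nu,s).$$

**Lemma A.3.1.** *$\Theta_s$ is monotone and preserves directed suprema.*

*Proof.* Let $\nu\sqsubseteq\nu^*$, with corresponding sets $S\subseteq S^*$. If $S=S^*$, use Lemma A.2.1. Otherwise $|S|+1\le|S^*|$, and (A.4) gives
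$$\Theta_s(\nu)\ \sqsubseteq\ \Psi_{S^*}(\nu)+Ns(|S|+1)e_S\ \sqsubseteq\ \Psi_{S^*}(\nu^*)+Ns|S^*|e_{S^*}=\Theta_s(\nu^*).$$
Along a directed set, $S$ is eventually constant, so Lemma A.2.1 also gives preservation of suprema. ∎

Put $N'=N(1+k)$ and $m_s=\pi_*\nu'+N's\,e_S$. By (A.4) and $g\le\pi\le\mathrm{id}$,
$$\Theta_s(\nu)\ \sqsubseteq\ m_s\ \sqsubseteq\ \nu+N's\,e_S.\tag{A.5}$$
The valuation $m_s$ is a non-negative combination of the $k$ generators $r\,\delta_a$. A generator with non-zero coefficient either has $(a,r)\in S$, or has $a=\pi(x)$ and $r\in F_S(x)$ for some $x$. In both cases (A.2) and (A.3) give
$$r\,\delta_a\ \sqsubseteq\ N_0\,e_S\ \sqsubseteq\ (N_0k/s)\,\nu.\tag{A.6}$$

### A.4 Averaging over Thresholds

Fix $\varepsilon>0$ and $s_0>0$. Choose $n\ge2N'k/\varepsilon$ and put $s_j=2^{-j}s_0$. Define
$$\Phi=\frac1{(1+2\varepsilon)\,n}\sum_{j=1}^n\Theta_{s_j}.$$

**Lemma A.4.1.** *$\Phi$ is a finitely separated map on $\mathcal V_KD$.*

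*Proof.* For each $(a,r)$, the thresholds $s_j<\lambda_{a,r}(\nu)$ sum to at most $2\lambda_{a,r}(\nu)$. By (A.3),
$$\sum_j s_j\,e_{S(\nu,s_j)}\sqsubseteq2k\,\nu.$$
So $m=\frac1n\sum_jm_{s_j}$ satisfies $(1+2\varepsilon)\Phi(\nu)\sqsubseteq m\sqsubseteq(1+\varepsilon)\nu$, by (A.5).

Round each non-zero coefficient of $m$ up to a multiple of $\varepsilon s_n/(N_0k^2)$, and call the result $\bar m$. By (A.6), the rounding adds at most $\varepsilon\nu$. Hence
$$\Phi(\nu)\ \sqsubseteq\ \bar m/(1+2\varepsilon)\ \sqsubseteq\ \nu.$$
Since $K$ is a lower set, all three valuations lie in $\mathcal V_KD$. Since $K$ is bounded, the coefficients of $\bar m$ are bounded independently of $\nu$. So only finitely many $\bar m$ occur. Scott continuity follows from Lemma A.3.1. ∎

*Proof of Theorem 3.1.1.* Take finitely many $\nu\in\mathcal V_KD$, each with a Scott-open neighbourhood. The valuations $g_*\nu/(1+2\varepsilon)$ form a directed family with supremum $\nu$. Choose $g$ and $\varepsilon$ so that they lie in the given neighbourhoods.

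Fix a decomposition $(\nu_r)$ of each $\nu$. Choose $s_0$ smaller than all the non-zero numbers $\nu_r(U_a)$ with $a\in M$. Then $\nu''=0$ at every threshold $s_j$. By (A.4), $\Phi(\nu)\sqsupseteq g_*\nu/(1+2\varepsilon)$. Lemma 2.1.1(2) completes the proof. ∎

## Appendix B. Continuity of the Quantum Powerdomain

In this appendix $C$ is a positive semidefinite cone, $D$ is a domain and $\nu\in\mathcal V_KD$. Given $a_1,\dots,a_n\in D$ and $\varepsilon\in(0,1)$, put
$$X_i=U_{a_i}\setminus\bigcup_{j<i}U_{a_j},\qquad\mu=(1-\varepsilon)\sum_i\nu(X_i)\,\delta_{a_i}.$$
We call $\mu$ an *approximant* of $\nu$. Clearly $\mu\sqsubseteq\nu$.

### B.1 Approximants

**Lemma B.1.1.** *Let $\delta=\varepsilon/2n$. If $\nu'\sqsubseteq\nu$ and $\nu'(U_{a_i})\ge(1-\delta)\nu(U_{a_i})$ for all $i$, then $\mu\sqsubseteq\nu'$.*

*Proof.* The set $X_i$ is the difference of $U_{a_i}$ and an open subset of it. Hence $\nu'(X_i)\ge\nu(X_i)-\delta\,\nu(U_{a_i})$. The valuation $\nu'$ dominates $\sum_i\nu'(X_i)\delta_{a_i}$, and it dominates each $\nu'(U_{a_i})\delta_{a_i}$. So it dominates their convex combination
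$$\sum_i\Big((1-\varepsilon)\nu'(X_i)+\frac\varepsilon n\,\nu'(U_{a_i})\Big)\delta_{a_i}.$$
Since $(\varepsilon/n)(1-\delta)\ge\delta$, the $i$-th coefficient is at least $(1-\varepsilon)\nu(X_i)$. ∎

**Lemma B.1.2.** *The approximants of $\nu$ form a directed set with supremum $\nu$.*

*Proof.* Let $\mathcal U$ be a finite family of open sets. Each intersection $V$ of members of $\mathcal U$ is the union of the $U_a$ with $a\in V$. Choose a finite $M\subseteq D$ such that, for every such $V$, the $U_a$ with $a\in M\cap V$ cover $V$ up to a set of arbitrarily small measure. Enumerate $M$ so that points belonging to more members of $\mathcal U$ come first.

Let $x\in\bigcup\mathcal U$ lie outside the exceptional sets, and let $V$ be the intersection of the members of $\mathcal U$ containing $x$. Some $a\in M\cap V$ is way below $x$. The first $a_i\ll x$ belongs to at least as many members of $\mathcal U$ as $a$ does, and only to members containing $x$. Thus $a_i\in V$.

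It follows that, for small $\varepsilon$, the value $\mu(U)$ is arbitrarily close to $\nu(U)$ for all $U\in\mathcal U$. By Lemmas 2.2.1 and B.1.1, the approximants are directed. They converge to $\nu$ on every open set, so $\nu$ is their supremum. ∎

### B.2 The Way-below Relation

*Proof of Theorem 5.1.2.* It remains to show that $\mu\ll\nu$ for each approximant $\mu$. Suppose that $\nu\sqsubseteq\nu^*=\sup_k\nu_k$ for a directed family, and that $\mu\not\sqsubseteq\nu_k$ for all $k$. Choose tests with
$$\int\varphi_k\,d\nu_k<\int\varphi_k\,d\mu=1.$$
Fix an ultrafilter containing all tails of the index set, and put $q_x(c)=\lim_k\varphi_k(x)(c)\in[0,\infty]$. Then $q_x$ increases with $x$. For a finitely supported $\sigma=\sum_jc_j\delta_{x_j}$, write
$$q(\sigma)=\sum_jq_{x_j}(c_j)=\lim_k\int\varphi_k\,d\sigma.$$
We have $q(\mu)=1$. By Lemmas 2.2.1 and B.1.1, each approximant $\mu^*$ of $\nu^*$ is eventually below $\nu_k$. So $q(\mu^*)\le1$.

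The function $v\mapsto q_x(vv^*)$ is a limit of positive quadratic forms. It is therefore a positive quadratic form on a subspace, and it is infinite off that subspace. For $N\in\mathbb N$, put
$$q^N_x(vv^*)=\inf_w\big(q_x(ww^*)+N\|v-w\|^2\big).$$
This is a quadratic form bounded by $N\|v\|^2$, so it defines an element $q_x^N\in C^*$. It increases with $x$ and with $N$, and $\sup_Nq_x^N=q_x$.

Hence $\varphi^N(x)=\sup_{a\ll x}q_a^N$ is a test, and $\varphi^N(x)\le q_x$. Since $a_i\ll x$ for $x\in X_i$, Lemma B.1.2 gives
$$\sum_iq^N_{a_i}(\nu(X_i))\le\int\varphi^Nd\nu\le\int\varphi^Nd\nu^*=\sup_{\mu^*}\int\varphi^Nd\mu^*\le1.$$
As $N\to\infty$, the left side tends to $q(\mu)/(1-\varepsilon)>1$. This is a contradiction. ∎

## Appendix C. The Quantum Powerdomain of a Forest

In this appendix $C$ is again a positive semidefinite cone and $D$ is a domain that is a forest. We show that $\mathcal V_KD$ is an FS-domain.

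### C.1 Reduction to Finite Forests

Since $\mathcal V_KD$ is a retract of $\mathcal V_K(D_\bot)$, we may assume that $D$ is pointed. Its bounded subsets are chains, so $D$ is bounded complete. Its identity is therefore a directed supremum of Scott-continuous maps $f$ with finite image [2, 8].

Each image $P$ is a finite forest. Let $i:P\to D$ be the inclusion. If $h$ is finitely separated on $\mathcal V_KP$, then $i_*hf_*$ is finitely separated on $\mathcal V_KD$. The maps $i_*f_*$ increase to the identity. By Lemma 2.1.1(2), it suffices to treat $\mathcal V_KP$.

### C.2 Shorted Operators

A valuation on $P$ is determined by the positive matrices $\nu_v=\nu({\uparrow}v)$. These satisfy $\nu_v\ge\sum_w\nu_w$, where $w$ ranges over the immediate successors of $v$. The order is coordinatewise, because every test is a sum of tests of the form $u\chi_{{\uparrow}v}$.

For a positive matrix $\rho$ and a subspace $S$, there is a largest positive matrix $\rho/S\le\rho$ with range in $S$, called the *shorted operator* [16]. It is monotone in $\rho$ and $S$, and homogeneous in $\rho$. By Lemma 2.2.1, it is Scott-continuous in $\rho$.

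Fix $\nu^1,\dots,\nu^k\in\mathcal V_KP$ and $\varepsilon\in(0,1)$. For $\nu\in\mathcal V_KP$, define
$$I(\nu)=\{i\mid t\nu^i\sqsubseteq\nu\text{ for some }t>\tfrac12\},\qquad S_v=\sum_{i\in I(\nu)}\operatorname{ran}\nu^i_v,\qquad\tilde\nu_v=\nu_v/S_v .$$
For the immediate successors $w$ of $v$, the matrix $\sum_w\tilde\nu_w$ lies below $\nu_v$ and has range in $S_v$. So it lies below $\tilde\nu_v$. Thus $\tilde\nu$ is a valuation, and $\tilde\nu\sqsubseteq\nu$.

The set $I(\nu)$ increases with $\nu$, and by Lemma 2.2.1 it is eventually equal to its value at the supremum along directed sets. So $\nu\mapsto\tilde\nu$ is Scott-continuous. It fixes each $\nu^i$.

We have $\tilde\nu_v\ge\frac1{2k}\sum_{i\in I(\nu)}\nu^i_v$. Only finitely many subspaces $S_v$ occur, and on each of them $\tilde\nu_v$ is bounded and uniformly positive definite. Let $d(v)$ be the number of elements strictly below $v$. By compactness, we can choose matrices $m_v$ from a fixed finite set such that
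$$(1-\varepsilon)^{d(v)+1}\,\tilde\nu_v\ \le\ m_v\ \le\ (1-\varepsilon)^{d(v)}\,\tilde\nu_v .$$
Then $\sum_wm_w\le(1-\varepsilon)^{d(v)+1}\tilde\nu_v\le m_v$, so $m$ is a valuation. Moreover,
$$(1-\varepsilon)^{|P|}\,\tilde\nu\ \sqsubseteq\ m\ \sqsubseteq\ \nu.$$
Hence $\nu\mapsto(1-\varepsilon)^{|P|}\tilde\nu$ is finitely separated. It sends each $\nu^i$ to $(1-\varepsilon)^{|P|}\nu^i$, which increases to $\nu^i$ as $\varepsilon\to0$. By Lemma 2.1.1(2), $\mathcal V_KP$ is an FS-domain. ∎
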